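\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\bD}{\overline{\Delta}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Trace functions for quantum affine $\mathfrak{sl}_2$ via poles and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

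\begin{abstract}
We give a short proof of Sun's theorem that the trace of a $U_q(\asl_2)$-intertwiner valued in the three-dimensional evaluation representation converges and equals a normalized Felder-Varchenko function. The coefficients of both sides are rational functions of the highest weight in multiplicative coordinates, and we identify them by their poles, a proportionality satisfied by their residues, and one leading term. The only tool from quantum group theory is the quasi-$R$-matrix. The proof also gives an explicit domain of convergence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $q$-KZB equations have solutions of two kinds. Etingof-Schiffmann-Varchenko obtained solutions in \cite{ESV} as traces of intertwiners for quantum affine algebras, and Felder-Tarasov-Varchenko obtained solutions in \cite{FTV} as theta hypergeometric integrals. The two constructions were conjectured in \cite{EV, ESV} to agree up to normalization. Sun proved this in \cite{Sun} for the three-dimensional representation of $U_q(\asl_2)$ by computing the trace in a free field realization.

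In this paper, we prove Sun's theorem by a uniqueness argument. We list four properties of a power series, show that at most one series has them, and verify them for the trace and for the integral. The rest of the introduction states the theorem and describes the sources of the method.

\subsection{Trace functions for $U_q(\asl_2)$}

We follow the conventions of \cite{Sun}. In particular, $q$ is a complex number transcendental over $\mathbb{Q}$. Let $M$ be the Verma module with highest weight $\Lambda = (\mu - 1)\rho + (k - 2)\Lambda_0$ and highest weight vector $v$. Let $V_z$ be the three-dimensional evaluation module, with zero weight vector $w_0$. For generic $\mu$ and $k$ there is one intertwiner $\Phi(z): M \to M \,\widehat{\otimes}\, V_z$ for which $\Phi(z) v$ has leading term $v \otimes w_0$. The trace function is the coefficient of $w_0$ in
\[
T = T^{w_0}(q, \lambda, \omega, \mu, k) := \Tr|_M \big(\Phi(z)\, q^{2\lambda\rho + 2\omega d}\big),
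\]
and it does not depend on $z$. Throughout, we use the variables
\[
x = q^{-2\lambda}, \qquad p = q^{-2\omega}, \qquad y = q^{-2\mu}, \qquad s = q^{-2k}.
\]

\subsection{Felder-Varchenko functions}

Put $(u; p) = \prod_{a \geq 0} (1 - u p^a)$ and $(u; p, s) = \prod_{a, b \geq 0} (1 - u p^a s^b)$, and define
\[
\theta_0(u; p) = (u; p)(p/u; p), \qquad \Gamma(u) = \frac{(ps/u; p, s)}{(u; p, s)}, \qquad \Omega_{q^2}(t; p, s) = \frac{\Gamma(q^2 t)}{\Gamma(q^{-2} t)}.
\]
The integral
\begin{equation} \label{eq:fv}
J := \oint_{\cC} \frac{dt}{2\pi i t}\, \Omega_{q^2}(t; p, s)\, \frac{\theta_0(ty; s)}{\theta_0(tq^{-2}; s)}\, \frac{\theta_0(t/x; p)}{\theta_0(tq^{-2}; p)}
\end{equation}
equals $q^{-\lambda\mu + \lambda - \mu + 2}\, u(q, \lambda, \omega, -\mu, k)$, where $u$ is the Felder-Varchenko function of \cite{FV, Sun}. For $|q| < 1$, the cycle $\cC$ is the unit circle. For other $q$, it is the cycle given by analytic continuation: it winds once around $0$ and the points $q^2 p^a s^b$, and it does not wind around the points $q^{-2} p^{-a} s^{-b}$, where $a, b \geq 0$.

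\subsection{Statement of the main result}

\begin{thm} \label{thm:main}
Suppose that
\begin{equation} \label{eq:s-cond}
0 < |s| < 1 \qquad \text{and} \qquad q^4 \notin s^{\ZZ},
\end{equation}
and that $y \neq q^{-2} s^{-n}, q^2 s^{n + 1}$ for all $n \geq 0$. For $|x|, |p/x| < \min(|q|^2, |q|^{-2})$, the trace converges absolutely as a sum over the weight spaces of $M$, and
\begin{equation} \label{eq:main}
T = \frac{q^{\lambda\mu - \lambda + 2}\, (q^{-4}; p)}{\theta_0(1/x; p)\, (q^{-2}p/x; p)\, (q^{-2}x; p)}\; \frac{(s; s)\,(q^4 s; s)}{(q^2 y; s)\,(q^2 s/y; s)}\; \frac{(q^2 p; p, s)^2}{(q^{-2} p; p, s)^2}\; J.
\end{equation}
\end{thm}

\begin{remark}
Formula (\ref{eq:main}) is \cite[Theorem 5.1]{Sun}. It is stated there for generic $\mu, k$ in the region $|p| \ll |y| \ll |x| \ll |s| \ll |q|, |q|^{-1}$, where our hypotheses hold. That statement calls the cycle the unit circle. For $|q| > 1$ this must be read as the continued cycle $\cC$, as in the definition of $u$, because the unit circle then has the poles $t = q^{\pm 2}$ on the wrong sides.
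\end{remark}

\subsection{Relation to prior work}

The only earlier proof known to us is that of \cite{Sun}. It realizes $M$ as a $q$-Wakimoto module and applies the method of coherent states. It then evaluates three nested contour integrals, compares the resulting Jackson integral with a residue expansion of $J$, and uses the Kac-Kazhdan determinant to pass from formal to numerical parameters. None of these steps, and no result of \cite{Sun}, is used here.

Characterizing a function by relations between its values at reflected weights goes back to Chalykh-Veselov \cite{CV}, and Etingof-Styrkas \cite{ESt} applied this idea to traces for quantum groups of finite type. Felder-Varchenko \cite{FVres} found such resonance relations for their integrals. The closest work to ours is by Styrkas-Varchenko \cite{SV}, who used resonance relations to identify traces with hypergeometric integrals for $U_q(\mathfrak{sl}_2)$ and expected the technique to extend to the affine case. Our argument is also modeled on Zamolodchikov's recursion \cite{Zam}, which Fateev-Litvinov \cite{FL} used to prove the AGT relation for the one-point Virasoro block on the torus.

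Several ingredients are standard, and we include the short proofs of the versions we need. Equation (\ref{eq:abrr}) is the ABRR equation of \cite{ABRR, JKOS}, and cyclicity of the trace is used as in \cite{EV}. The Gauss decomposition of Section \ref{sec:gauss} is familiar from \cite{KT, DF}, the triangularity of its coproduct from the theory of $q$-characters \cite{FRchar}, and the normalization of an $R$-matrix by crossing symmetry from \cite{FR}.

\subsection{Outline of method and organization}

After division by the character of $M$, each side of (\ref{eq:main}) is a series in $x$ and $p/x$ whose coefficients are rational in $y$. The residue of this series at each pole is a constant times a monomial times its value at another point. Two observations make this sufficient. First, the constants need not be computed, since a wrong constant would create a double pole at $x = q^2$. Second, the remaining normalization is found at $y = 0$, where the ABRR equation is solved by Gaussian elimination on a $3 \times 3$ matrix.

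In Section \ref{sec:trace}, we state the four properties and prove three of them for the trace. In Section \ref{sec:fv}, we prove all four for the integral. In Section \ref{sec:gauss}, we prove the fourth for the trace. In Section \ref{sec:proof}, we prove uniqueness and deduce Theorem \ref{thm:main}.

\section{The trace function and its poles} \label{sec:trace}

In this section, we derive one recursion for the intertwiner and one for the trace, and we read off the poles and residues of $T$ from them. We fix $s$ satisfying (\ref{eq:s-cond}) for the rest of the paper.

\subsection{The algebra and its evaluation modules}

The algebra $U = U_q(\asl_2)$ has Chevalley generators $e_i, f_i, K_i^{\pm 1}$ for $i = 0, 1$, with
\[
\Delta(e_i) = e_i \otimes 1 + K_i \otimes e_i, \qquad \Delta(f_i) = f_i \otimes K_i^{-1} + 1 \otimes f_i, \qquad \Delta(K_i) = K_i \otimes K_i.
\]
Let $\bD$ be the coproduct obtained by inverting $K_i$ in the first two formulas. Put $\alpha = \alpha_1$ and $\delta = \alpha_0 + \alpha_1$, and let $Q_+ = \ZZ_{\geq 0}\alpha_0 + \ZZ_{\geq 0}\alpha_1$ carry its usual partial order. For $\beta = m\alpha + n\delta \in Q_+$, we call $m = m(\beta)$ the \emph{charge} of $\beta$ and set
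\[
X^\beta = x^m p^n, \qquad g(\beta) = q^{(\beta, \beta) - 2(\mu\rho + k\Lambda_0, \beta)} = q^{2m^2} y^m s^n.
\]
Let $A = \bigoplus_{\beta \in Q_+} A_\beta$ be the subalgebra generated by $f_0$ and $f_1$, with $f_i$ in degree $\alpha_i$, and let $\hA = \prod_\beta A_\beta$. Then $M = Av$, and we put $\hM = \hA v$. The operator $q^{2\lambda\rho + 2\omega d}$ acts on $A_\beta v$ by $q^{\lambda(\mu - 1)} X^\beta$.

The module $V_z$ has basis $w_+, w_0, w_-$, where the indices $\pm$ stand for $\pm 1$. With $[2] = q + q^{-1}$, define
\[
K w_j = q^{2j} w_j, \qquad e: (w_+, w_0, w_-) \mapsto (0, w_+, [2] w_0), \qquad f: (w_+, w_0, w_-) \mapsto ([2] w_0, w_-, 0).
\]
Then $(e_1, f_1, K_1)$ act by $(e, f, K)$, and $(e_0, f_0, K_0)$ act by $(zf, z^{-1}e, K^{-1})$. The power of $z$ in a matrix element of $\Phi(z)$ is determined by degrees, so we take $z = 1$ and write $V = V_1$.

\subsection{The quasi-$R$-matrix}

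We use the following standard facts.
\begin{itemize}
\item[(F1)] The algebra $A$ is a flat deformation of $U(\widehat{\mathfrak{n}}_-)$ \cite[\S 33.1]{Lus}. In particular, it has no zero divisors, and
\[
\chi := \sum_\beta X^\beta \dim A_\beta = \frac{1}{(p; p)\, \theta_0(x; p)}.
\]

\item[(F2)] There is a series $\Theta = \sum_{\beta \in Q_+} \Theta_\beta$, where $\Theta_\beta$ is a sum of tensors of degree $\beta$ in the $f_i$ on the left and degree $\beta$ in the $e_i$ on the right, such that $\Theta_0 = 1$, $\Theta_{\alpha_i} = -(q - q^{-1}) f_i \otimes e_i$, and $\Delta(u) \Theta = \Theta \bD(u)$ for $u \in U$ \cite[Theorem 4.1.2]{Lus}.

\item[(F3)] Define algebra maps $\iota_1, \iota_2: A \to U \otimes U$ by $\iota_1(f_i) = f_i \otimes K_i^{-1}$ and $\iota_2(f_i) = 1 \otimes f_i$. Then $(\Delta \otimes 1)\Theta = (\iota_2 \otimes 1)\Theta \cdot (\iota_1 \otimes 1)\Theta$ \cite[\S 4.2]{Lus}.

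\item[(F4)] If $A_\beta v$ contains a nonzero singular vector, meaning one killed by $e_0$ and $e_1$, then $g(\beta) = 1$. Indeed, the quantum Casimir operator built from $\Theta$ acts on $A_\beta v$ by $g(\beta)^{-1}$ and fixes singular vectors \cite[\S 6.1]{Lus}.
\end{itemize}

\subsection{A recursion for the intertwiner}

Let $S = \{\beta \in Q_+ : |m(\beta)| \leq 1\}$ and $\cE = \prod_{\beta \in S} A_\beta \otimes w_{m(\beta)}$. For $\xi = \sum_\beta \xi_\beta \in \cE$, write $\xi v$ for the corresponding element of $\hM \otimes V$. These are exactly the vectors with the same weight as $v$. Intertwiners $M \to \hM \otimes V$ therefore correspond to those $\xi \in \cE$ for which $\xi v$ is singular, via $bv \mapsto (\Delta(b)\xi) v$. The formula for $\Delta(e_i)$ shows that
\begin{equation} \label{eq:lowest}
\text{if $\xi v$ is singular and $\beta$ is minimal with $\xi_\beta = u \otimes w_{m(\beta)} \neq 0$, then $uv$ is singular in $M$.}
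\end{equation}

Set $y_n = q^{-2} s^{-n}$ for $n \geq 0$. For nonzero $\beta \in S$, the equation $g(\beta) = 1$ has the solution $y = y_n$ if $\beta = \alpha + n\delta$, the solution $y = s/y_n$ if $\beta = \alpha_0 + n\delta$, and no solution if $\beta$ has charge $0$. We call the $y_n$ and $s/y_n$ the \emph{special points}. By (\ref{eq:s-cond}), they are distinct and no $q^4 y_n$ is special.

The series $\Theta$ acts on $\cE$ by left multiplication. Let $G$ be the operator which multiplies the component of degree $\beta$ by $g(\beta)$.

\begin{prop} \label{prop:abrr}
If $y$ is not special, the space of intertwiners $M \to \hM \otimes V$ is spanned by $\Phi$, and $\Phi v = \phi v$, where $\phi \in \cE$ is the unique solution with $\phi_0 = 1 \otimes w_0$ of
\begin{equation} \label{eq:abrr}
\phi = \Theta G \phi, \qquad \text{that is,} \qquad (1 - g(\beta))\, \phi_\beta = \sum_{\beta' < \beta} \Theta_{\beta - \beta'}\, g(\beta')\, \phi_{\beta'}.
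\end{equation}
\end{prop}
\begin{proof}
The recursion determines $\phi$. Let $G_i$ multiply $A_\beta v \otimes V$ by $g(\beta + \alpha_i) = q^{-2(\Lambda - \beta, \alpha_i)} g(\beta)$. Since $K_i$ acts on $A_\beta v$ by $q^{(\Lambda - \beta, \alpha_i)}$, we have $\bD(e_i) G = G_i \Delta(e_i)$ on $\hM \otimes V$. By (F2), the vector $\eta = \Delta(e_i) \phi v$ then satisfies $\eta = \Theta G_i \eta$. A minimal degree $\beta$ occurring in $\eta$ would have $\beta + \alpha_i \in S$ and $g(\beta + \alpha_i) = 1$, which is impossible. Hence $\eta = 0$ and $\phi v$ is singular. By (\ref{eq:lowest}) and (F4), a singular vector $\xi v$ with $\xi_0 = 0$ vanishes, so every intertwiner is a multiple of this one.
\end{proof}

Let $\cR$ be the space of rational functions of $y$ which have at most simple poles at the special points and are regular elsewhere, including at $0$ and $\infty$. For $\beta \neq 0$, the functions $1/(1 - g(\beta))$ and $g(\beta)/(1 - g(\beta))$ lie in $\cR$, and different $\beta$ give different poles. Induction using (\ref{eq:abrr}) gives the following.

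\begin{lemma} \label{lem:poles}
The coordinates of $\phi_\beta$ and of $g(\beta)\phi_\beta$ lie in $\cR$. They are regular at $y_n$ unless $\beta \geq \alpha + n\delta$. \qed
\end{lemma}

\subsection{A recursion for the trace}

For $\xi \in \cE$ and $\gamma \in Q_+$, let $\xi[\gamma]: A_\gamma \to A_\gamma$ send $b$ to the component of $\Delta(b)\xi$ in $A_\gamma \otimes w_0$. Define
\[
\tau(\xi) = \chi^{-1} \sum_\gamma X^\gamma \Tr \xi[\gamma] \in \CC[[x, p/x]].
\]
The functional $\tau$ does not depend on $y$, it satisfies $\tau(1 \otimes w_0) = 1$, and
\begin{equation} \label{eq:F-def}
T = q^{\lambda(\mu - 1)} \chi F \qquad \text{for} \qquad F := \tau(\phi).
\end{equation}

\begin{lemma} \label{lem:cyclic}
For $\beta \in S$, $u \in A_\beta$, and $w = w_{m(\beta)}$, we have $\tau(u \otimes w) = X^\beta\, \tau\big(\Delta(u)(1 \otimes w)\big)$.
\end{lemma}
\begin{proof}
Let $P: A_\gamma \to A_{\gamma - \beta}$ send $b$ to the component of $\Delta(b)(1 \otimes w)$ in $A_{\gamma - \beta} \otimes w_0$, and let $r: A_{\gamma - \beta} \to A_\gamma$ be right multiplication by $u$. Then $(u \otimes w)[\gamma] = rP$ and $\big(\Delta(u)(1 \otimes w)\big)[\gamma - \beta] = Pr$, and these have the same trace.
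\end{proof}

Write $\Delta(u) = \iota_1(u) + \Delta'(u)$, so that the first tensor factors of $\Delta'(u)$ have degrees less than $\beta$. Since $\iota_1(u)(1 \otimes w) = q^{-(\beta, \beta)} u \otimes w$, the lemma gives for $\beta \neq 0$ the recursion
\begin{equation} \label{eq:tau-rec}
\tau(u \otimes w) = \frac{X^\beta}{1 - q^{-(\beta, \beta)} X^\beta}\, \tau\big(\Delta'(u)(1 \otimes w)\big).
\end{equation}

\subsection{Admissible series}

We now state the four properties. Define
\[
F_0(x, y) = 1 - \frac{(q^2 - q^{-2})\, x}{(1 - q^{-2}x)(1 - q^2 y)}, \qquad H(p) = \frac{(q^2 p; p, s)^2\, (q^{-4} p; p, s)}{(q^{-2} p; p, s)^2\, (q^4 p; p, s)}.
\]

\begin{defn}
A series $Z(x, y) \in \cR[[x, p/x]]$, with $p$ suppressed from the notation, is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] $Z(x, y) = Z(p/x, s/y)$.
\item[(A2)] $(1 - q^{-2}x) Z \in \cR[x^{\pm 1}][[p]]$, and the coefficient of $p^0$ in $Z$ is $F_0$.
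\item[(A3)] For each $n \geq 0$, there is a constant $c_n \in \CC$ with $\Res_{y = y_n} Z = c_n\, x p^n Z(x, q^4 y_n)$.
\item[(A4)] $Z(x, 0) \in H(p) + x\, \CC[[x, p]]$.
\end{itemize}
\end{defn}

\begin{prop} \label{prop:trace-123}
The series $F$ lies in $\cR[[x, p/x]]$ and satisfies (A1), (A2), and (A3).
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem:poles}, since $\tau(\phi_\beta)$ is divisible by $X^\beta$. The automorphism of $U$ exchanging the indices $0$ and $1$ is implemented on $V$ by $w_j \mapsto w_{-j}$. It exchanges $X^{\alpha_1} = x$ with $X^{\alpha_0} = p/x$, and it exchanges $\mu$ with $k - \mu$. This gives (A1).

For (A2), note that $0$ and $\alpha$ are the only elements $m\alpha + n\delta$ of $S$ with $n = 0$. By (\ref{eq:abrr}) and (\ref{eq:tau-rec}),
\[
\phi_\alpha = -\frac{q - q^{-1}}{1 - q^2 y}\, f_1 \otimes w_+ \qquad \text{and} \qquad \tau(f_1 \otimes w_+) = \frac{[2]\, x}{1 - q^{-2}x},
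\]
so $\tau(\phi_0 + \phi_\alpha) = F_0$. For $n \geq 1$, the fraction in (\ref{eq:tau-rec}) lies in $p^n \CC[x^{\pm 1}][[p]]$. By induction, so does $(1 - q^{-2}x)\tau(u \otimes w)$. This gives (A2).

For (A3), let $\gamma = \alpha + n\delta$ and $\psi = \Res_{y = y_n} \phi$, and specialize $\mu$ so that $y = y_n$. By continuity in $\mu$, the vector $\psi v$ is singular and $\psi = \Theta G \psi$. By Lemma \ref{lem:poles}, we have $\psi_\beta = 0$ unless $\beta \geq \gamma$. Write $\psi_\gamma = u \otimes w_+$. Since $g(\beta) \neq 1$ for $\beta > \gamma$ in $S$, the recursion (\ref{eq:abrr}) shows that $\psi \in \hA u \otimes V$. If $u = 0$, we may take $c_n = 0$.

Otherwise, (\ref{eq:lowest}) and (F1) show that $M' = Auv$ is a Verma submodule of $M$ with highest weight $\Lambda - \gamma$. Its parameters are $(q^4 y_n, s)$. The intertwiner defined by $\psi$ maps $M$ into $\hM' \otimes V$, so its traces over $M$ and over $M'$ agree. Because $q^4 y_n$ is not special, Proposition \ref{prop:abrr} shows that its restriction to $M'$ is a constant $c_n$ times the normalized intertwiner of $M'$. The degrees in $M'$ are shifted by $\gamma$, so $\Res_{y = y_n} F = \tau(\psi) = c_n X^\gamma F(x, q^4 y_n)$.
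\end{proof}

\section{The Felder-Varchenko function} \label{sec:fv}

In this section, we show that the right side of (\ref{eq:main}), normalized as in (\ref{eq:F-def}), is admissible. We use the identities
\[
\theta_0(su; s) = \theta_0(1/u; s) = -u^{-1}\theta_0(u; s), \quad \Gamma(pu) = \theta_0(u; s)\Gamma(u), \quad \Gamma(su) = \theta_0(u; p)\Gamma(u), \quad \Gamma(u)\Gamma(ps/u) = 1.
\]

\subsection{A symmetric form of the integral}

These identities give $\Gamma(u)\theta_0(u; p)\theta_0(u; s) = -u/\Gamma(1/u)$. Taking $u = q^{-2}t$ in (\ref{eq:fv}), we find $J = q^2 x^{-1} I(y)$ for
\[
I(y) = \oint_\cC \frac{dt}{2\pi i t}\, \Gamma(q^2 t)\, \Gamma(q^2/t)\, \theta_0(ty; s)\, \theta_0(x/t; p).
\]
The right side of (\ref{eq:main}) is therefore $q^{\lambda(\mu - 1)} \chi \wF$, where
\begin{equation} \label{eq:wF}
\wF = \frac{(p; p)(q^{-4}p; p)}{(q^{-2}x; p)(q^{-2}p/x; p)}\, \frac{(q^2 p; p, s)^2}{(q^{-2}p; p, s)^2}\, \frac{I(y)}{I_0(y)}, \qquad I_0(y) = \frac{(q^2 y; s)(q^2 s/y; s)}{(s; s)(q^4; s)}.
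\end{equation}
In the bidisc $|x|, |p/x| < \min(|q|^2, |q|^{-2})$, we have $q^4 p^a s^b \neq 1$ for all $a, b \geq 0$, so the cycle $\cC$ is never pinched. If $y$ is not special, no denominator in (\ref{eq:wF}) or in $\chi$ vanishes there. Hence $\chi\wF$ is holomorphic in $(x, p/x)$ on this bidisc. We identify $\wF$ with its Taylor series at the origin.

\subsection{Series expansion of the integral}

\begin{lemma} \label{lem:moments}
For $j \in \ZZ$, we have
\[
\oint_\cC \frac{dt}{2\pi i t}\, \frac{t^{-j}\, \theta_0(ty; s)}{(q^2 t; s)(q^2/t; s)} = \kappa_j(y) I_0(y), \qquad \text{where} \quad \kappa_j(y) = \kappa_{-j}(s/y) = \prod_{l = 0}^{j - 1} \frac{q^2 - s^l y}{1 - q^2 s^l y} \quad \text{for } j \geq 0.
\]
In particular, $\kappa_j \in \cR$ and $\kappa_j(0) = q^{2j}$ for all $j$.
\end{lemma}
\begin{proof}
Both sides are analytic in $q^2$, so we may assume $|q| < 1$. For $j = 0$, we expand the numerator by the triple product identity and the denominators by Euler's identity. With $(u; s)_n = (u; s)/(us^n; s)$, the integral becomes
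\[
\frac{1}{(s; s)} \sum_{n, l \geq 0} \frac{q^{2n + 2l} (-y)^{l - n} s^{\binom{l - n}{2}}}{(s; s)_n (s; s)_l} = \frac{(q^2 y; s)}{(s; s)} \sum_{n \geq 0} \frac{(q^{-2}s/y; s)_n}{(s; s)_n}\, q^{4n} = I_0(y).
\]
Here the sum over $l$ is Euler's second identity and the sum over $n$ is the $q$-binomial theorem \cite[\S\S 1.3, 1.6]{GR}. The case $j > 0$ follows from $t^{-1}\theta_0(ty; s) = -y\,\theta_0(tsy; s)$ and $-y I_0(sy) = \kappa_1(y) I_0(y)$. The case $j < 0$ follows by substituting $t \mapsto 1/t$.
\end{proof}

\begin{prop} \label{prop:fv-adm}
The series $\wF$ is admissible.
\end{prop}
\begin{proof}
The substitution $t \mapsto 1/t$ gives (A1). Next, write
\[
\Gamma(q^2 t)\Gamma(q^2/t) = \frac{W(t)}{(q^2 t; s)(q^2/t; s)}, \qquad W(t) = \frac{(q^{-2}pst; p, s)(q^{-2}ps/t; p, s)}{(q^2 pt; p, s)(q^2 p/t; p, s)}.
\]
The product $W(t)\theta_0(x/t; p)$ is a power series in $p$ whose coefficients are Laurent polynomials in $x$ and $t$, and its constant term is $1 - x/t$. By Lemma \ref{lem:moments}, the ratio $I/I_0$ is obtained from it by replacing $t^{-j}$ with $\kappa_j(y)$. Thus $\wF \in \cR[[x, p/x]]$, and (A2) holds because $(1 - x\kappa_1(y))/(1 - q^{-2}x) = F_0$. At $y = 0$, this replacement is evaluation at $t = q^{-2}$. Substituting in (\ref{eq:wF}) gives
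\[
\wF(x, 0) = \frac{(q^2 x; p)}{(q^{-2}x; p)}\, H(p),
\]
which proves (A4).

For (A3), write $\doteq$ for equality up to a nonzero factor depending only on $q$, $s$, and $n$. We have $\theta_0(ty_n; s) \doteq t^{n + 1}\theta_0(q^2/t; s)$ and $\theta_0(tq^4 y_n; s) \doteq t^n \theta_0(q^2 t; s)$. Therefore
\[
I(y_n) \doteq \oint_\cC \frac{dt}{t}\, t^{n + 1}\, \Gamma(q^2 t)\Gamma(pq^2/t)\, \theta_0(x/t; p) = -xp^n \oint_\cC \frac{dt}{t}\, t^n\, \Gamma(pq^2 t)\Gamma(q^2/t)\, \theta_0(x/t; p) \doteq xp^n I(q^4 y_n).
\]
The middle step is the substitution $t \mapsto pt$. It is valid because $p^{-1}\cC$ and $\cC$ both separate the poles of $\Gamma(pq^2 t)$ from those of $\Gamma(q^2/t)$. Since $I_0$ has a simple zero at $y_n$ and does not vanish at $q^4 y_n$, this proves (A3).
\end{proof}

\section{Gauss decomposition and the value of the trace at $y = 0$} \label{sec:gauss}

In this section, we prove (A4) for the trace. We first factor the image of $\Theta$ in $\hA \otimes \operatorname{End} V$ and compute one eigenvalue of its diagonal part. We then solve (\ref{eq:abrr}) at $y = 0$ in terms of this factorization.

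\subsection{Gauss decomposition of the quasi-$R$-matrix}

Letting the second factor of $\Theta$ act on $V$ gives a matrix $L = (L_{ij})$ over $\hA$, with rows and columns ordered as $+, 0, -$. The entry $L_{ij}$ has charge $i - j$, and $L$ is the identity in degree $0$. Gaussian elimination gives a unique factorization
\[
L = L^+ D L^-, \qquad D = \operatorname{diag}(D_+, D_0, D_-),
\]
with $L^+$ upper and $L^-$ lower unitriangular. The $(i, j)$ entry of each factor again has charge $i - j$.

Let $B$ be the completion of $A \otimes \langle f_i, K_i^{\pm 1}\rangle$ with respect to the total degree in the $f_i$. Let $B_{\geq 0}$ and $B_{> 0}$ consist of the series whose first tensor factors have nonnegative and positive charge, respectively. Then $B_{\geq 0}$ is a subalgebra and $B_{> 0}$ is an ideal in it.

\begin{lemma} \label{lem:coproduct}
The entries of $\Delta(L^+)$ and $\Delta(D)$ lie in $B_{\geq 0}$, and $\Delta(D_j) \equiv \iota_2(D_j)\,\iota_1(D_j)$ modulo $B_{> 0}$.
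\end{lemma}
\begin{proof}
Denote the images of a matrix under $\iota_1$ and $\iota_2$ by left subscripts. The matrix ${}_2L^-\, {}_1L^+$ has entries in $B_{\geq 0}$ and is congruent to ${}_2L^-$ modulo $B_{> 0}$. Its Gauss decomposition $N^+ N^0 N^-$ therefore has entries in $B_{\geq 0}$, and $N^0 \equiv 1$. By (F3),
\[
\Delta(L) = {}_2L\; {}_1L = \big({}_2L^+\, {}_2D\, N^+\, {}_2D^{-1}\big)\, \big({}_2D\, N^0\, {}_1D\big)\, \big({}_1D^{-1}\, N^-\, {}_1D\, {}_1L^-\big).
\]
By uniqueness of the Gauss decomposition, the first two factors are $\Delta(L^+)$ and $\Delta(D)$.
\end{proof}

\subsection{An eigenvalue of the diagonal part}

For $a = \sum_n a_{n\delta} \in \hA$ of charge $0$, write $a(z) = \sum_n z^n a_{n\delta}$. Each $D_j(z)$ acts diagonally on $V$. Let $d_{ij}(z) \in 1 + z\CC[[z]]$ be its eigenvalue on $w_i$.

\begin{lemma} \label{lem:eigenvalue}
We have
\[
d_{00}(z) = \frac{(1 - q^2 z)^2 (1 - q^{-4}z)}{(1 - q^{-2}z)^2 (1 - q^4 z)}.
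\]
\end{lemma}
\begin{proof}
Let $R$ be the action of $\Theta$ on $V \otimes V_z$, a power series in $z$, and put $w_{ij} = w_i \otimes w_j$. The factorization of $L$ gives $R w_{--} = d_{--} w_{--}$ and
\begin{equation} \label{eq:R-tri}
R\, w_{+-} = d_{+-} w_{+-} + * \, w_{00} + * \, w_{-+}, \qquad R\,(w_{00} + * \, w_{+-}) = d_{00} w_{00} + * \, w_{-+},
\end{equation}
where each $*$ denotes some power series. For scalars $a$ and $b$, let $u = (e_0 - af_1)(e_0 - bf_1)$. The operators $\Delta(u)$ and $\bD(u)$ send the span of $w_{+-}, w_{00}, w_{-+}$ to multiples of $w_{--}$. If $\ell$ and $\bar{\ell}$ denote the resulting linear forms, then (F2) gives $\ell \circ R = d_{--}\, \bar{\ell}$. From
\[
\Delta(e_0 - af_1)\, w_{ij} = (1 - aq^{-2j})\, fw_i \otimes w_j + (zq^{-2i} - a)\, w_i \otimes fw_j
\]
we obtain
\begin{gather*}
\ell(w_{+-}) = [2](1 - q^2 a)(1 - q^2 b), \qquad \ell(w_{-+}) = [2](q^2 z - a)(q^2 z - b), \\
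\ell(w_{00}) = (1 - b)(q^2 z - a) + (z - b)(1 - q^2 a).
\end{gather*}
The values of $\bar{\ell}$ are given by the same formulas with $q$ replaced by $q^{-1}$ and $a, b$ unchanged. For $(a, b) = (q^2 z, z)$, we have $\ell(w_{00}) = \ell(w_{-+}) = 0$. For $(a, b) = (q^2 z, q^2)$, we have $\bar{\ell}(w_{+-}) = \ell(w_{-+}) = 0$. Using these choices in the first and second equations of (\ref{eq:R-tri}), respectively, yields
\begin{equation} \label{eq:ratios}
\frac{d_{+-}}{d_{--}} = \frac{\bar{\ell}(w_{+-})}{\ell(w_{+-})} = \frac{(1 - z)(1 - q^{-2}z)}{(1 - q^2 z)(1 - q^4 z)}, \qquad \frac{d_{00}}{d_{--}} = \frac{\bar{\ell}(w_{00})}{\ell(w_{00})} = \frac{(1 - q^2 z)(1 - q^{-4}z)}{(1 - q^{-2}z)(1 - q^4 z)}.
\end{equation}

It remains to find $d_{--}$. The vector $\eta = w_{+-} - q^2 [2] w_{00} + q^2 w_{-+}$ in $V \otimes V_{q^{-2}}$ is killed by $\Delta(f_0)$ and $\Delta(f_1)$, so $\Delta(D_-(z))\eta = \eta$. We compare coefficients of $w_{+-}$ using Lemma \ref{lem:coproduct}. Elements of $B_{> 0}$ lower the first index and do not contribute, so $d_{+-}(z)\, d_{--}(q^2 z) = 1$. By (\ref{eq:ratios}), this means
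\[
d_{--}(z)\, d_{--}(q^2 z) = \frac{(1 - q^2 z)(1 - q^4 z)}{(1 - z)(1 - q^{-2}z)}.
\]
Since $1 + q^{2n} \neq 0$ for all $n$, this equation has only one solution in $1 + z\CC[[z]]$, namely $d_{--}(z) = (1 - q^2 z)/(1 - q^{-2}z)$. The lemma now follows from (\ref{eq:ratios}).
\end{proof}

\subsection{The trace at $y = 0$}

\begin{prop} \label{prop:trace-4}
The series $F$ satisfies (A4).
\end{prop}
\begin{proof}
By Lemma \ref{lem:poles}, the elements $\phi$ and $G\phi$ have values $\xi = \sum_j \xi^j \otimes w_j$ and $\zeta = \sum_j \zeta^j \otimes w_j$ at $y = 0$, where $\xi^j, \zeta^j \in \hA$ have charge $j$. As $y \to 0$, the factor $g(\beta)$ tends to $0$ in charge $1$ and to $\infty$ in charge $-1$. Hence
\[
\zeta^+ = 0, \qquad \xi^- = 0, \qquad \zeta^0(z) = \xi^0(sz).
\]
Equation (\ref{eq:abrr}) becomes $(L^+)^{-1}\xi = DL^-\zeta$. The left side has no $w_-$ component and has $w_0$ component $\xi^0$. The right side has no $w_+$ component and has $w_0$ component $D_0 \zeta^0$. Therefore $\xi = L^+(\xi^0 \otimes w_0)$ and $\xi^0(z) = D_0(z)\,\xi^0(sz)$. Since $|s| < 1$, we conclude that
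\begin{equation} \label{eq:xi}
\xi^0(z) = D_0(z)\, D_0(sz)\, D_0(s^2 z) \cdots \qquad \text{and} \qquad \xi^+ = L^+_{+0}\, \xi^0,
\end{equation}
where the product converges in each degree.

Let $\cN = \{u \in A : \Delta(u) \in B_{\geq 0}\}$. This is a graded subalgebra of $A$ concentrated in nonnegative charge. By coassociativity, $\Delta(\cN) \subset \cN \otimes U$. The recursion (\ref{eq:tau-rec}) for an element of $\cN$ thus involves only degrees of nonnegative charge, so
\begin{equation} \label{eq:positive}
\tau(u \otimes w_{m(\beta)}) \in X^\beta\, \CC[[x, p]] \qquad \text{for } \beta \in S \text{ and } u \in \cN \cap A_\beta.
\end{equation}
By Lemma \ref{lem:coproduct} and (\ref{eq:xi}), the homogeneous components of $\xi^0$ and $\xi^+$ lie in $\cN$. Hence $F(x, 0) = \tau(\xi)$ lies in $\CC[[x, p]]$. Modulo $x$ it equals $h(1)$, where $h(z)$ is the reduction of $\tau(\xi^0(z) \otimes w_0)$ modulo $x$.

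Because $K_0 K_1$ is central, the images of elements of charge $0$ under $\iota_1$ and $\iota_2$ commute. Lemma \ref{lem:coproduct} and (\ref{eq:xi}) then give $\Delta(\xi^0) \equiv \iota_2(\xi^0)\iota_1(\xi^0)$ modulo $B_{> 0}$. Now apply Lemma \ref{lem:cyclic} to $\xi^0(z) \otimes w_0$. By (\ref{eq:positive}), the terms in $B_{> 0}$ vanish modulo $x$, and we obtain
\[
h(z) = \varphi(pz)\, h(pz), \qquad \text{where} \quad \varphi(z) = \prod_{j \geq 0} d_{00}(s^j z)
\]
is the eigenvalue of $\xi^0(z)$ on $w_0$. Since $h(0) = 1$, iterating gives $h(1) = \prod_{i \geq 1, j \geq 0} d_{00}(p^i s^j)$. This equals $H(p)$ by Lemma \ref{lem:eigenvalue}.
\end{proof}

\section{The integral formula for the trace} \label{sec:proof}

In this section, we prove that there is only one admissible series and deduce the main theorem.

\subsection{Uniqueness of admissible series}

\begin{prop} \label{prop:unique}
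Any two admissible series are equal.
\end{prop}
\begin{proof}
Let $Z$ and $Z'$ be admissible, with constants $c_n$ and $c_n'$. By (A2), they agree modulo $p$. Suppose that they agree modulo $p^N$ for some $N \geq 1$, and let $E(x, y)$ be the coefficient of $p^N$ in $Z - Z'$. We must show that $E = 0$.

We first show that $E$ vanishes at $y = \infty$. By (A1), the coefficient of $x^{-j}p^N$ in $Z - Z'$ is obtained from that of $x^j p^{N - j}$ by $y \mapsto s/y$, so it is zero for $j \geq 1$. Thus $E$ contains no negative powers of $x$. On the other hand, (A1) and (A4) show that $(Z - Z')(x, \infty)$ contains only negative powers of $x$. Hence $E(x, \infty) = 0$.

Next we find the residues of $E$. Since $c_n$ is the coefficient of $xp^n$ in $\Res_{y = y_n} Z$, we have $c_n = c_n'$ for $n < N$. By (A3), the residue of $Z - Z'$ at $y_n$ is $xp^n (c_n Z - c_n' Z')(x, q^4 y_n)$, which is divisible by $p^{N + 1}$ unless $n = 0$ or $n = N$. By (A1), its residue at $s/y_n$ is a constant times $x^{-1}p^{n + 1}(c_n Z - c_n' Z')(x, s/(q^4 y_n))$, which is always divisible by $p^{N + 1}$. So $E$ has poles only at $y_0 = q^{-2}$ and at $y_N$, and
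\begin{equation} \label{eq:partial}
E(x, y) = \frac{c_0\, x\, E(x, q^2)}{y - q^{-2}} + \frac{(c_N - c_N')\, x\, F_0(x, q^4 y_N)}{y - y_N}.
\end{equation}

The formula for $F_0$ shows that $c_0 = 1 - q^{-4}$. Setting $y = q^2$ in (\ref{eq:partial}), we obtain
\[
(1 - q^{-2}x)\, E(x, q^2) = \frac{(c_N - c_N')\, x}{q^2 - y_N}\, F_0(x, q^4 y_N).
\]
The left side is a Laurent polynomial in $x$ by (A2), whereas $F_0(x, q^4 y_N)$ has a pole at $x = q^2$. Hence $c_N = c_N'$ and $E(x, q^2) = 0$, and (\ref{eq:partial}) gives $E = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The series $F$ is admissible by Propositions \ref{prop:trace-123} and \ref{prop:trace-4}, and $\wF$ is admissible by Proposition \ref{prop:fv-adm}. By Proposition \ref{prop:unique}, they are equal.

Now fix a value of $y$ which is not special. By (\ref{eq:F-def}), the sum of the traces of $\Phi\, q^{2\lambda\rho + 2\omega d}$ over the weight spaces of $M$ is, term by term, $q^{\lambda(\mu - 1)}$ times the Taylor series of $\chi\wF$ in $x$ and $p/x$. We saw after (\ref{eq:wF}) that $\chi\wF$ is holomorphic on the bidisc $|x|, |p/x| < \min(|q|^2, |q|^{-2})$. The series therefore converges absolutely there, and its sum is $q^{\lambda(\mu - 1)}\chi\wF$, which is the right side of (\ref{eq:main}). \qed

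\begin{thebibliography}{ABRR98}

\bibitem[ABRR98]{ABRR}
D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, and Ph.~Roche.
\newblock Universal solutions of quantum dynamical Yang-Baxter equations.
\newblock {\em Lett. Math. Phys.}, 44:201--214, 1998.

\bibitem[CV90]{CV}
O.~Chalykh and A.~Veselov.
\newblock Commutative rings of partial differential operators and Lie algebras.
\newblock {\em Comm. Math. Phys.}, 126:597--611, 1990.

\bibitem[DF93]{DF}
J.~Ding and I.~Frenkel.
\newblock Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$.
\newblock {\em Comm. Math. Phys.}, 156:277--300, 1993.

\bibitem[ES98]{ESt}
P.~Etingof and K.~Styrkas.
\newblock Algebraic integrability of Macdonald operators and representations of quantum groups.
\newblock {\em Compositio Math.}, 114:125--152, 1998.

\bibitem[ESV02]{ESV}
P.~Etingof, O.~Schiffmann, and A.~Varchenko.
\newblock Traces of intertwiners for quantum groups and difference equations, II.
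\newblock {\em Lett. Math. Phys.}, 62:143--158, 2002.

\bibitem[EV00]{EV}
P.~Etingof and A.~Varchenko.
\newblock Traces of intertwiners for quantum groups and difference equations, I.
\newblock {\em Duke Math. J.}, 104:391--432, 2000.

\bibitem[FL09]{FL}
V.~Fateev and A.~Litvinov.
\newblock On AGT conjecture.
\newblock arXiv:0912.0504, 2009.

\bibitem[FR92]{FR}
I.~Frenkel and N.~Reshetikhin.
\newblock Quantum affine algebras and holonomic difference equations.
\newblock {\em Comm. Math. Phys.}, 146:1--60, 1992.

\bibitem[FR99]{FRchar}
E.~Frenkel and N.~Reshetikhin.
\newblock The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras.
\newblock {\em Contemp. Math.}, 248:163--205, 1999.

\bibitem[FTV97]{FTV}
G.~Felder, V.~Tarasov, and A.~Varchenko.
\newblock Solutions of the elliptic $q$-KZB equations and Bethe ansatz I.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2}, 180:45--75, 1997.

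\bibitem[FV99]{FVres}
G.~Felder and A.~Varchenko.
\newblock Resonance relations for solutions of the elliptic QKZB equations, fusion rules, and eigenvectors of transfer matrices of restricted interaction-round-a-face models.
\newblock arXiv:math/9901111, 1999.

\bibitem[FV02]{FV}
G.~Felder and A.~Varchenko.
\newblock $q$-deformed KZB heat equation: completeness, modular properties and $\mathrm{SL}(3, \ZZ)$.
\newblock {\em Adv. Math.}, 171:228--275, 2002.

\bibitem[GR04]{GR}
G.~Gasper and M.~Rahman.
\newblock {\em Basic hypergeometric series}.
\newblock Cambridge University Press, second edition, 2004.

\bibitem[JKOS99]{JKOS}
M.~Jimbo, H.~Konno, S.~Odake, and J.~Shiraishi.
\newblock Quasi-Hopf twistors for elliptic quantum groups.
\newblock {\em Transform. Groups}, 4:303--327, 1999.

\bibitem[KT92]{KT}
S.~Khoroshkin and V.~Tolstoy.
\newblock The universal $R$-matrix for quantum untwisted affine Lie algebras.
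\newblock {\em Funct. Anal. Appl.}, 26:69--71, 1992.

\bibitem[Lus93]{Lus}
G.~Lusztig.
\newblock {\em Introduction to quantum groups}.
\newblock Birkh\"auser, 1993.

\bibitem[Sun15]{Sun}
Y.~Sun.
\newblock Traces of intertwiners for quantum affine $\mathfrak{sl}_2$ and Felder-Varchenko functions.
\newblock arXiv:1508.03918, 2015.

\bibitem[SV07]{SV}
K.~Styrkas and A.~Varchenko.
\newblock Resonance relations, holomorphic trace functions and hypergeometric solutions to qKZB and Macdonald-Ruijsenaars equations.
\newblock {\em Int. Math. Res. Pap.}, Art. ID rpm008, 2007. arXiv:math/0612330.

\bibitem[Zam84]{Zam}
Al.~Zamolodchikov.
\newblock Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude.
\newblock {\em Comm. Math. Phys.}, 96:419--422, 1984.

\end{thebibliography}
\end{document}
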